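# Exact Mean Field Equilibria with Low-Dimensional Interactions: Algorithms and Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many large dynamic games, agents interact through $n$ aggregate statistics of the population. Light (2025) gave globally convergent algorithms for the entropy-regularized stationary equilibria of such games, assuming that each value of the interaction induces a unique invariant distribution. We remove both the regularization and the uniqueness assumption. Continuity alone suffices to compute, or to learn from simulation, a sequence that converges to the set of exact mean field equilibria. We then determine the minimax number of observations needed to learn an $\varepsilon$-equilibrium of a Lipschitz model. It is of order $\varepsilon^{-(n+1)}\log(1/\varepsilon)$ for every $n\ge1$, including the logarithm. For $n\ge2$ and small $\varepsilon$, the bounds also match in the numbers of states and actions, the discount factor, and the Lipschitz constant.

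## 1 Introduction

Stationary mean field equilibrium (MFE) is a standard solution concept for markets with many forward-looking agents. In models of industry dynamics, household saving, and online platforms, agents often depend on the population only through a few aggregates. One can then search for an equilibrium in the space of aggregates, solving a single-agent problem at each trial value.

Light (2025, Theorems 1–3) shows that this approach converges without contraction or monotonicity, using bisection for a scalar interaction and a simplicial grid in higher dimensions. Three limitations remain. The target is an entropy-regularized equilibrium, unless the optimal policy is unique and continuous. The induced Markov chain must have a unique invariant distribution at every interaction. Finally, the finite-time bounds involve model-dependent moduli of continuity and mixing properties, so they give no uniform rate.

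This paper removes all three limitations. We first show that a search which interpolates state-action distributions converges to the set of exact MFE under continuity alone, whether the model is known or learned (Theorems 1 and 2).

The main result, Theorem 3, identifies the optimal rate. Suppose payoffs and transitions are $L$-Lipschitz in an $n$-dimensional interaction, with state space $X$, action space $A$, and discount factor $\beta$. For $n\ge2$ and small $\varepsilon$, the number of simulator observations needed to find an $\varepsilon$-equilibrium is

$$\Phi(\varepsilon)=\frac{|X||A|\,L^{n-1}}{(1-\beta)^{2n+1}}\cdot\frac{\log(1/\varepsilon)}{\varepsilon^{n+1}},\tag{1}$$

up to a factor depending only on $n$. For $n=1$, the same holds up to a factor $\log(|X||A|)$. The lower bound applies to all adaptive randomized algorithms, under a size condition on $X$ stated in the theorem.

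Most convergence results for stationary mean field games require contraction, often obtained through regularization (Guo et al., 2019; Yardim et al., 2023; Akbas et al., 2026). Without such structure the problem is PPAD-hard (Yardim et al., 2024). Dong et al. (2026) study low-dimensional feedback in uncontrolled chains under ergodicity. Huang et al. (2024) avoid contraction in finite-horizon games, with a bound cubic in the log-cardinality of the model class. We know of no earlier matching bounds for the class studied here.

Our proofs use several existing ideas. Equilibria are formulated through state-action distributions in Jovanovic and Rosenthal (1988), and interpolating a selection goes back to Kakutani (1941). Search over aggregates is used for static games by Kearns and Mansour (2002) and Cummings et al. (2015). With exact function values, finding a Brouwer fixed point on a grid of side $N$ takes order $N^{n-1}$ queries for $n\ge2$ (Hirsch et al., 1989; Chen and Deng, 2008; Chen and Teng, 2007). We use the divide-and-conquer method from that literature. Azar et al. (2013) obtained the single-agent rate $|X||A|(1-\beta)^{-3}\varepsilon^{-2}$, up to logarithms.

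These two known lower bounds do not automatically multiply. Moreover, noise adds a logarithm to some query problems and not to others (Feige et al., 1994; Gu et al., 2025). Our main technical contribution is to prove that here the bounds do multiply and the logarithm is necessary.

## 2 The Model

We use the finite model of Light (2025), allowing the interaction to depend on actions.

*States and actions.* The sets $X$ and $A$ are finite, and $\Gamma(x)\subseteq A$ is the nonempty set of feasible actions at $x$. Let $\mathcal D$ be the set of distributions on feasible pairs. A population state $s\in\mathcal P(X)$ and a stationary randomized policy $\sigma$ define $s\otimes\sigma\in\mathcal D$ by $(s\otimes\sigma)(x,a)=s(x)\sigma(a\mid x)$.

*Interaction.* The interaction is a continuous map $M:\mathcal D\to\mathcal M$, where the box $\mathcal M$ is normalized to $[-1,1]^n$.

*Dynamics and payoff.* The transition law $P(\cdot\mid x,a,m)$ and payoff $\pi(x,a,m)$ are continuous in $m\in\mathcal M$. The discount factor is $\beta\in(0,1)$, and $H=1/(1-\beta)$.

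*Simulator.* A learner knows $X,\Gamma,\beta$, and $M$. In one *observation*, it chooses $(x,a,m)$ and receives a payoff and a next state. Given the past, the next state has law $P(\cdot\mid x,a,m)$, and the payoff has mean $\pi(x,a,m)$ and a uniformly bounded second moment.

We write $\|\cdot\|$ for the sup norm. Positive constants $C$ are absolute, while $c_n,C_n$ depend only on $n$. The following assumption is used only for rates.

**Assumption 1.** We have $\beta\ge1/2$. Each observation is a fresh draw from a law depending only on $(x,a,m)$, with payoff in $[0,1]$. For every feasible pair,

$$\max\big\{|\pi(x,a,m)-\pi(x,a,m')|,\ \|P(\cdot\mid x,a,m)-P(\cdot\mid x,a,m')\|_1\big\}\le L\|m-m'\|.$$

### 2.1 Mean Field Equilibrium

Let $V_\sigma(x,m)$ be the discounted payoff of $\sigma$ at a fixed interaction $m$, and let $V=\max_\sigma V_\sigma$. Define the *Bellman gap* and the *imbalance* of $\mu\in\mathcal D$ by

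$$D(x,a,m)=V(x,m)-\pi(x,a,m)-\beta\sum_yP(y\mid x,a,m)V(y,m),$$

$$r_m(\mu)(y)=\sum_a\mu(y,a)-\sum_{x,a}\mu(x,a)P(y\mid x,a,m).$$

**Definition 1.** The pair $(\sigma,s)$ is an *$\varepsilon$-equilibrium* if, at $m=M(s\otimes\sigma)$:

1. *Optimality:* $V_\sigma(x,m)\ge V(x,m)-\varepsilon$ for every $x$.
2. *Consistency:* $\|r_m(s\otimes\sigma)\|_1\le\varepsilon$.

An MFE is a $0$-equilibrium, and $\mathcal E$ denotes the set of MFE.

The $\varepsilon$-MFE of Light (2025) requires exact consistency, which finitely many noisy observations cannot deliver in general. Every $\varepsilon$-MFE is an $\varepsilon$-equilibrium, so our lower bound covers that notion too.

## 3 Algorithms for Computing MFE

Without unique invariant distributions, the interaction generated by the population can jump.

**Example 1.** Let $X=\{-1,1\}$, with one action and $M$ equal to the mean state. An agent moves up with probability $(1/3-m)_+/2$ and down with probability $(m-1/3)_+/2$. For $m\ne1/3$, the invariant distribution is a point mass whose mean differs from $m$ by more than $2/3$. Bisection therefore never observes a small difference, and regularization has no effect. The unique MFE is the mixture of the two point masses with mean $1/3$.

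This suggests mixing the distributions found at nearby interactions. An *$\alpha$-evaluation* at $m$ consists of a deterministic policy $g$ and a distribution $\mu=s\otimes g$ such that

$$\max_xD(x,g(x),m)\le\alpha,\qquad\|r_m(\mu)\|_1\le\alpha.$$

To *pool* evaluations $(g_j,\mu_j)$ with positive weights $\theta_j$ summing to one, put $\mu=\sum_j\theta_j\mu_j$. Let $s$ be its state marginal and set $\sigma(a\mid x)=\mu(x,a)/s(x)$. Where $s(x)=0$, use any one of the actions $g_j(x)$.

**Algorithm 1 (Search with pooling).**

**Input:** A depth $k\ge1$ and a method for producing evaluations.

Use the standard triangulation of the grid with spacing $h=2^{1-k}$. Evaluate a vertex when it is first needed and store the result. Let $\widehat\mu(m)$ be the piecewise linear interpolation of the vertex distributions, and put $f(m)=m-M(\widehat\mu(m))$.

1. Set $B=\mathcal M$ and evaluate the vertices on $\partial B$. If $f$ has a zero on $\partial B$, go to Step 3.
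2. While $B$ is larger than a grid cube, split it into $2^n$ equal cubes and evaluate the vertices on their boundaries. If $f$ has a zero on these boundaries, go to Step 3. Otherwise replace $B$ by a subcube on which $f$ has nonzero Brouwer degree.
3. Let $m$ be the zero found, or a zero of $f$ in the final cube. Pool the evaluations using the barycentric coordinates of $m$, and return $(\sigma,s)$.

For $n=1$, this is bisection followed by one mixing step. If $M$ is affine, degrees and zeros can be found by linear algebra and linear programming. For general $M$, these steps involve only a known function and require no observations.

### 3.1 Known Payoffs and Transitions

Any optimal deterministic policy, together with any one of its invariant distributions, gives a $0$-evaluation. Proofs of all results appear in the appendices.

**Theorem 1.** *Let $(\sigma_k,s_k)$ be the output at depth $k$ with arbitrary $0$-evaluations.*

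*(i) The distance from $(\sigma_k,s_k)$ to $\mathcal E$ converges to zero.*

*(ii) If $n=1$ and evaluations and tie-breaking are kept the same across depths, then $|M(s_k\otimes\sigma_k)-m^*|\le2^{1-k}$ for all $k$, where $m^*$ is the interaction of an MFE.*

*(iii) Under Assumption 1, the output is a $2LH^3h$-equilibrium. It requires at most $k+2$ evaluations if $n=1$, and at most $C_nh^{-(n-1)}$ if $n\ge2$.*

### 3.2 Unknown Payoffs and Transitions

A *learned evaluation of size $K$* at $m$ observes each feasible pair $K$ times and chooses $g$ optimally for the empirical model. It then simulates $K$ transitions under $g$, from any state, and lets $\mu$ be the empirical state-action distribution. This distribution has small imbalance even if the chain has not mixed (Lemma 2).

**Theorem 2.** *At stage $k$, run Algorithm 1 at depth $k$ with learned evaluations of size $k^42^{nk}$. The distance from its output to $\mathcal E$ converges to zero almost surely. Assumption 1 is not required.*

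**Remark 1.** Other single-agent methods can supply the evaluations. Suppose Q-learning and the population trajectory are each run to their limits, as in Light (2025, Theorem 2), but without regularization. The empirical distribution of a finite chain converges almost surely to some invariant distribution. The result is therefore a $0$-evaluation, and Theorem 1(ii) applies.

## 4 Optimal Sample Complexity

Fix $n,X,A,\beta$, and $L$. Let $T^*(\varepsilon)$ be the least $T$ with the following property. For every $\Gamma$ and $M$, some algorithm uses at most $T$ observations and returns an $\varepsilon$-equilibrium with probability at least $9/10$ in every model satisfying Assumption 1.

**Theorem 3.** *Let $L>0$, $\beta\ge1/2$, and $2^{6n+2}\le|X|\le|A|^H$. For all sufficiently small $\varepsilon$, with $\Phi$ as in (1),*

$$c_n\Phi(\varepsilon)\le T^*(\varepsilon)\le\begin{cases}C_n\Phi(\varepsilon),&n\ge2,\\ C\log(|X||A|)\,\Phi(\varepsilon),&n=1.\end{cases}$$

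The condition $|X|\le|A|^H$ allows an agent to reach many states within the effective horizon. Theorem 3 follows by letting $\varepsilon\downarrow0$ in the next two propositions. Write

$$N=LH^2/\varepsilon.$$

**Proposition 1.** *Let $X$ and $A$ be arbitrary, $\varepsilon\le1/H$, and $N\ge2$. For $n\ge2$,*

$$T^*(\varepsilon)\le C_nN^{n-1}\frac{|X||A|}{\varepsilon^2}\Big(H^3\log(|X||A|N)+|X|\Big).$$

*For $n=1$,*

$$T^*(\varepsilon)\le C|X||A|\Big(\frac{H^3\log(2|X||A|)}{\varepsilon^2}+|X|H^2\Big)\log N+\frac{C|X|}{\varepsilon^2}\log\frac1\varepsilon.$$

For $n\ge2$, we apply Algorithm 1 to an interpolation of empirical models. For $n=1$, we let bisection backtrack, which avoids a factor $\log\log N$.

**Proposition 2.** *If $2^{6n+2}\le|X|\le|A|^H$, $\varepsilon\le c_n/H$, and $N\ge C_n$, then*

$$T^*(\varepsilon)\ge c_n\frac{|X||A|H^3}{\varepsilon^2}N^{n-1}\log N.$$

*This holds even if payoffs are known, $M$ is the population mean of a function of the state, and every policy has a unique invariant distribution.*

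Thus, restoring the uniqueness assumption would not improve the rate.

## Conclusions

Exact MFE can be approached by computation or by learning under continuity alone. For Lipschitz models, the optimal number of observations has order $\varepsilon^{-(n+1)}\log(1/\varepsilon)$.

Two gaps remain. We do not know whether the factor $\log(|X||A|)$ is necessary for $n=1$. We also do not know whether the terms quadratic in $|X|$ in Proposition 1, which are of lower order as $\varepsilon\downarrow0$, can be removed.

## A Proofs for the Search Algorithm

The Bellman contraction makes $V$ and $D$ continuous in $m$. Let $\rho$ be a common modulus of continuity in $m$ for $D$ and, in the $\ell_1$ norm, for $P$. Under Assumption 1, changing $m$ by at most $h$ changes optimal state and action values by at most $H(1+\beta H)Lh=LH^2h$. We may then take $\rho(h)=2LH^2h$.

**Lemma 1.** *Algorithm 1 is well defined and uses at most the number of evaluations stated in Theorem 1(iii). If all of them are $\alpha$-evaluations, its output is an $H(\alpha+\rho(h))$-equilibrium.*

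**Proof.** Assign arbitrary elements of $\mathcal D$ to vertices that are never evaluated, so that $f$ is continuous on $\mathcal M$. Suppose $f$ has no zero on $\partial\mathcal M$. Then neither does $m-tM(\widehat\mu(m))$ for $t\in[0,1]$, because $tM(\widehat\mu(m))$ is interior when $t<1$. Hence $f$ has degree one on $\mathcal M$.

Degree depends only on boundary values and is additive over the subcubes when their boundaries contain no zero. Step 2 can therefore be carried out. A final cube of nonzero degree contains a zero, and all its vertices have been evaluated.

Splitting a cube of side $2^jh$ involves at most $3n(2^j+1)^{n-1}$ vertices. Summing over $j\le k$ gives the count for $n\ge2$. For $n=1$, each split adds one vertex.

The output satisfies $M(s\otimes\sigma)=m$, and all pooled vertices are within $h$ of $m$. Linearity of $r_m$ gives $\|r_m(s\otimes\sigma)\|_1\le\alpha+\rho(h)$. Every action used by $\sigma$ has Bellman gap at most $\alpha+\rho(h)$ at $m$. Since $V-V_\sigma$ is the expected discounted sum of these gaps, the result follows. ∎

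**Proof of Theorem 1.** The two errors in Definition 1 are continuous functions of $(\sigma,s)$ on a compact set. By Lemma 1, they vanish at every limit point of the outputs. This proves (i).

For (ii), either the bisection stops at a fixed vertex or its intervals are nested with lengths $2^{1-k}$. In both cases the interactions converge at the stated rate, and (i) identifies the limit. Part (iii) is Lemma 1 with $\rho(h)=2LH^2h$. ∎

**Lemma 2.** *The empirical state-action distribution $\mu$ of any $K$ consecutive transitions at interaction $m$ satisfies*

$$\Pr\big(\|r_m(\mu)\|_1>2/K+\alpha\big)\le2^{|X|}e^{-K\alpha^2/2}.$$

**Proof.** Writing $\delta_x$ for a point mass,

$$r_m(\mu)=\frac{\delta_{x_1}-\delta_{x_{K+1}}}K+\frac1K\sum_{t=1}^K\big(\delta_{x_{t+1}}-P(\cdot\mid x_t,a_t,m)\big).$$

The $\ell_1$ norm of the last term is twice the largest mass it gives to a subset of $X$. For each subset, the summands are martingale differences with range of length one. Apply the Azuma–Hoeffding inequality and a union bound. ∎

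**Proof of Theorem 2.** Stage $k$ evaluates $O(2^{nk})$ vertices, each with $K=k^42^{nk}$. Condition on the history before an evaluation. By Chebyshev's inequality and Lemma 2, with probability $1-O(k^2/K)$ all empirical payoffs and transition probabilities are within $1/k$ of their true values, and the imbalance is at most $2/k$. Constants here may depend on the model.

On this event, the Bellman contraction bounds the action-value errors by $O(1/k)$, so we obtain an $O(1/k)$-evaluation. The probability of any failure at stage $k$ is $O(k^{-2})$. The Borel–Cantelli lemma, Lemma 1, and the compactness argument above finish the proof. ∎

## B Proof of the Upper Bound

Set $\zeta=\varepsilon/50$. Let $h=2^{1-k}$ be the largest dyadic spacing with $h\le\zeta/(LH^2)$, so that $2^k\le200N$. Subscripts $v$ denote quantities at interaction $v$, and we suppress $(x,a)$.

An empirical model $(\widehat\pi_v,\widehat P_v)$ is *$\eta$-accurate* if, at every feasible pair,

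$$\|\widehat P_v-P_v\|_1\le\eta,\qquad|\widehat\pi_v-\pi_v|\le\frac\zeta H,\qquad|(\widehat P_v-P_v)V_v|\le\frac\zeta H\Big(1+\frac{\operatorname{Var}_{P_v}(V_v)}H\Big).$$

For $\eta\ge\zeta$, this holds with probability at least $1-\delta$ when each pair is observed

$$K\ge C\Big(\frac{H^3}{\zeta^2}\log\frac{2|X||A|}\delta+\frac{|X|}{\eta^2}\Big)\tag{2}$$

times. The first condition follows from the subset argument in Lemma 2, and the second from Hoeffding's inequality. For the third, Bernstein's inequality gives the bound $(\zeta/H)\sqrt{\operatorname{Var}_{P_v}(V_v)/H}+\zeta/(2H)$, and we use $\sqrt z\le(1+z)/2$.

The next lemma uses the total-variance idea of Azar et al. (2013).

**Lemma 3.** *Let $\eta\le1/(16H)$, and let $(\widehat\pi,\widehat P)$ be a convex combination of $\eta$-accurate models at points within $h$ of $m$. Then $\|\widehat P-P_m\|_1\le\eta+\zeta$. Every stationary policy that is $\zeta$-optimal at all states for $(\widehat\pi,\widehat P)$ is $\varepsilon$-optimal at all states in the true model at $m$.*

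**Proof.** Write $\pi,P,V$ for the true quantities at $m$.

*Step 1: The one-period error.* At each point $v$ in the combination, $|\pi_v-\pi|$ and $\|P_v-P\|_1$ are at most $\zeta/H^2$, and $\|V_v-V\|\le\zeta$. This proves the first assertion and gives

$$\operatorname{Var}_{P_v}(V_v)\le2\operatorname{Var}_{P_v}(V)+2\zeta^2\le2\operatorname{Var}_P(V)+1.$$

Put $e=\widehat\pi-\pi+\beta(\widehat P-P)V$. Use the decomposition

$$(\widehat P_v-P)V=(\widehat P_v-P_v)V_v+(\widehat P_v-P_v)(V-V_v)+(P_v-P)V.$$

The last two terms are each at most $\zeta/H$ in absolute value, and $|\widehat\pi_v-\pi|\le2\zeta/H$. Averaging over $v$ yields $|e|\le(6\zeta/H)(1+\operatorname{Var}_P(V)/H)$.

*Step 2: The discounted error.* Let $R_\sigma\varphi$ be the expected discounted sum of $\varphi(x,a)$ under $\sigma$ and $P$. Then $R_\sigma(W-\beta PW)=W$ for every function $W$ on $X$. Since $V-\beta PV\ge0$ and $V\le H$,

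$$\beta\operatorname{Var}_P(V)\le\beta P(V^2)-(\beta PV)^2\le\beta P(V^2)-V^2+2H(V-\beta PV).$$

Thus $\beta R_\sigma\operatorname{Var}_P(V)\le2HV-V^2\le H^2$, and $\|R_\sigma e\|\le18\zeta$ for every $\sigma$.

*Step 3: Comparing values.* Let $\widehat V_\sigma$ be the value of $\sigma$ in the empirical model. We have

$$\widehat V_\sigma-V_\sigma=R_\sigma e+\beta R_\sigma(\widehat P-P)(\widehat V_\sigma-V).$$

Because $\eta+\zeta\le1/(4H)$,

$$\|\widehat V_\sigma-V_\sigma\|\le18\zeta+\tfrac14\|\widehat V_\sigma-V\|.\tag{3}$$

For a truly optimal policy $\sigma^*$, this gives $\|\widehat V_{\sigma^*}-V\|\le24\zeta$. An empirically $\zeta$-optimal $\sigma$ therefore satisfies

$$-25\zeta\le\widehat V_\sigma-V\le18\zeta+\tfrac14\|\widehat V_\sigma-V\|.$$

Hence $\|\widehat V_\sigma-V\|\le25\zeta$, and (3) gives $\|V_\sigma-V\|\le50\zeta=\varepsilon$. ∎

For $n=1$, we adapt the backtracking search of Feige et al. (1994) and Karp and Kleinberg (2007) to non-monotone probabilities.

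**Lemma 4.** *At each point $0,\dots,2^k$, where $k\ge1$, suppose an experiment can be repeated independently. Each outcome has an observable sign, always $+$ at $0$ and always $-$ at $2^k$. Each outcome is "valid" with probability at least $1-10^{-5}$, and validity need not be observable. With probability at least $0.95$, $O(k)$ experiments produce two valid outcomes of opposite signs at equal or adjacent points.*

**Proof.** Let $p_i$ be the probability of $+$ at $i$. Call $i$ *balanced* if $1/3<p_i<2/3$. A *vote* is the majority sign in a fixed number of repetitions, chosen so that an unbalanced point gives its less likely sign with probability at most $10^{-3}$.

Walk for $4k$ steps on the tree of dyadic intervals, starting at the root. At $[l,r]$, take fresh votes at the endpoints and, unless $r-l=1$, at the midpoint. Move to the parent if $l$ votes $-$ or $r$ votes $+$. Otherwise stay put if the interval is a leaf. If it is not, move to the right half when the midpoint votes $+$ and to the left half when it votes $-$.

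Call $[l,r]$ *good* if $p_l>1/3$ and $p_r<2/3$, and *bad* otherwise. A step is *useful* if its interval is a good leaf or one of its tested points is balanced. It is *faulty* if an unbalanced point gives its less likely vote.

Let $\Psi$ be the number of good intervals minus the number of bad intervals on the path from the root to the current interval. It starts at $1$, never exceeds $k+1$, and changes by at most one per step. A step that is neither useful nor faulty moves from a bad interval to its parent or from a good interval to a good child. It therefore increases $\Psi$. Hence at least $3k/2$ steps are useful or faulty. By Markov's inequality, with probability at least $0.988$ fewer than $k$ are faulty, and then at least one eighth of all steps are useful.

Select $40$ steps independently and uniformly. Run $20$ fresh experiments at each of their tested points, and return any pair with opposite signs at equal or adjacent points. We miss all useful steps with probability at most $(7/8)^{40}<0.005$. A useful step fails to supply a pair with probability at most $2(2/3)^{20}<0.001$. Some fresh outcome is invalid with probability at most $0.024$. The total failure probability is below $0.05$. ∎

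**Proof of Proposition 1.** *Case $n\ge2$.* Take $\eta=\zeta$. Define a game by interpolating empirical models on the triangulated grid of spacing $h$, sampling a vertex only when it is needed. This game is $2n/h$-Lipschitz whatever the data. By Theorem 1(iii), we can fix a depth $k'\ge k$ at which Algorithm 1, with $0$-evaluations for this game, returns a $\zeta$-equilibrium of it.

During the first $k$ subdivisions, all boundaries are unions of faces of the sampling grid. Interpolation there uses only sampling vertices on those boundaries. Afterwards the search stays in one sampling cube. At most $C_nN^{n-1}$ vertices are therefore sampled.

Use (2) with $\delta=1/(10C_nN^{n-1})$. All sampled models are accurate with probability at least $9/10$. Lemma 3 then gives optimality error at most $\varepsilon$ and imbalance at most $3\zeta$.

*Case $n=1$.* Take $\eta=1/(16H)$. An experiment at a grid point $m$ forms an empirical model using (2) with $\delta=10^{-6}$. It then follows an optimal policy of that model for $C|X|/\zeta^2$ simulator transitions, obtaining an empirical distribution $\mu$. Its sign is $+$ if $M(\mu)\ge m$ and $m<1$, and $-$ otherwise. It is valid if the model is accurate and $\|r_m(\mu)\|_1\le\zeta$.

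By Lemmas 2 and 4, with probability $0.95$, $O(\log N)$ experiments give a valid $+$ outcome at some $m_0$ and a valid $-$ outcome at some $m_1$, with $|m_0-m_1|\le h$.

Interpolate their two models with parameter $\theta\in[0,1]$, and put $m_\theta=(1-\theta)m_0+\theta m_1$. Apply Lemma 4 again, on the coarsest dyadic $\theta$-grid with spacing at most $\zeta/(4H^3)$. An interior experiment now simulates only a trajectory, at $m_\theta$, under an optimal policy of model $\theta$. Its sign is defined as before, and it is valid if its imbalance is at most $\zeta$. At $\theta=0,1$, reuse the outcomes already found. This stage costs $O(|X|\varepsilon^{-2}\log(1/\varepsilon))$ observations.

Both stages succeed with probability at least $0.9$, giving opposite signs at equal or adjacent $\theta,\theta'$. By the intermediate value theorem, some pooling of these two outcomes has its interaction $m$ between $m_\theta$ and $m_{\theta'}$. Its imbalance at $m$ is at most $\zeta+Lh\le\varepsilon$. The empirical model is $2$-Lipschitz in $\theta$, so the last paragraph of the proof of Lemma 1 shows that the pooled policy is $\zeta$-optimal for model $\theta$. Lemma 3 makes it $\varepsilon$-optimal at $m$. ∎

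## C Proof of the Lower Bound

We first prove that the sink of a lattice flow is hard to find from coin flips. We then construct games whose approximate equilibria reveal the sink.

### C.1 A Search Problem with Coins

Let $b$ be a multiple of $4$, let $J=b^2$, and let $\Lambda=\{1,\dots,2J\}\times\{1,\dots,J\}^{n-1}$. An *arc* is an ordered pair of nearest neighbors in $\Lambda$. For an arc set $U$, the *excess* at a point is its indegree minus its outdegree, plus one at $\mathbf1=(1,\dots,1)$. Call $U$ a *flow* if the excess is one at a single point, its *sink*, and zero elsewhere.

Fix a finite family of *tests*. Each test $\omega$ has a set $E_\omega$ of arcs incident to a common point, so $|E_\omega|\le4n$. It also has $d$ coins, one of which is *special*. The special coins are hidden, uniform, and independent across tests.

A test is *live* if $E_\omega\cap U=\emptyset$. The special coin of a live test has heads probability $p+\Delta$. Every other coin has heads probability $p$, where $0<\Delta\le p\le1/4$.

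**Lemma 5.** *Let $b\ge C_n$. An algorithm that uses $T$ flips and finds the sink of every flow with probability at least $9/10$ must have*

$$T\ge c_n\frac{dp}{\Delta^2}J^{n-1}\log J.$$

**Proof.** We will fix a distribution on flows, so we may assume the algorithm is deterministic. For any arc set $U$, let $\mathbb P_U$ be the law of its transcript, averaged over the special coins.

*Step 1: An information budget.* Suppose flip $t$ uses test $\omega_t$. Let $p_t\in[p,p+\Delta]$ be its heads probability given the earlier flips of that test, computed as if the test were live. By independence across tests, its conditional heads probability under $\mathbb P_U$ is $p_t$ if the test is live and $p$ otherwise. With $\operatorname{kl}$ denoting Bernoulli relative entropy, define

$$\iota_t=\operatorname{kl}(p,p_t),\qquad\operatorname{cost}(R)=\sum_{t:\,E_{\omega_t}\cap R\ne\emptyset}\iota_t$$

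for any arc set $R$. Each $\iota_t$ is determined before flip $t$. The cost is monotone and subadditive in $R$. From $\operatorname{kl}(p,p_t)=\int_p^{p_t}\frac{z-p}{z(1-z)}\,dz$ we obtain

$$\frac{(p_t-p)^2}{p_t(1-p_t)}\le2\iota_t,\qquad\operatorname{kl}(p,p+\Delta)\le\frac{\Delta^2}p.\tag{4}$$

Fix a test $\omega$ that is not live. By the chain rule, $\mathbb E_U\sum_{t:\omega_t=\omega}\iota_t$ is the relative entropy of $\mathbb P_U$ with respect to the law in which $\omega$ is also made live. That law is an average over $d$ choices of special coin. By convexity and the chain rule again, this relative entropy is at most $\operatorname{kl}(p,p+\Delta)/d$ times the expected number of flips of $\omega$. Summing gives

$$\mathbb E_U\operatorname{cost}(U)\le\frac{T\Delta^2}{dp}.\tag{5}$$

*Step 2: A change of measure.* Fix an arc set $Z$. Let $R$ be a random arc set that meets each $E_\omega$ with probability at most $\gamma$. We claim that for every transcript event $\mathcal A$ and every $B>0$,

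$$\mathbb E_R\mathbb P_{Z\cup R}\big(\mathcal A,\ \operatorname{cost}(R)\le B\big)\le\mathbb P_Z(\mathcal A)+\sqrt{\gamma(e^{2B}-1)\mathbb P_Z(\mathcal A)}.\tag{6}$$

Let $Y_t^R$ be the likelihood ratio of $\mathbb P_{Z\cup R}$ to $\mathbb P_Z$ after $t$ flips, stopped just before the cost of $R$ would exceed $B$. This is a $\mathbb P_Z$-martingale that changes only when $E_{\omega_t}$ meets $R$. At such a flip, (4) bounds its conditional second moment by $e^{2\iota_t}(Y_{t-1}^R)^2$. Dividing its square by the accumulated factors $e^{2\iota_t}$ gives a supermartingale. Thus $\operatorname{Var}(Y_T^R)\le e^{2B}-1$.

For each transcript, the Cauchy–Schwarz inequality gives

$$\big(\mathbb E_R[Y_t^R-Y_{t-1}^R]\big)^2\le\gamma\,\mathbb E_R\big[(Y_t^R-Y_{t-1}^R)^2\big].$$

Martingale increments are orthogonal, so $\overline Y=\mathbb E_RY_T^R$ has mean one and variance at most $\gamma(e^{2B}-1)$. The left side of (6) is at most $\mathbb E_Z[1_{\mathcal A}\overline Y]$. A second use of Cauchy–Schwarz proves (6).

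From now on, set $B=\frac14\log b$, so $e^{2B}=\sqrt b$.

*Step 3: The scalar case.* Let $U$ be the directed path from $1$ to a uniform point $u$. For each $u$, apply (6) with $Z=\emptyset$, $R=U$, $\gamma=1$, and the event that the output is $u$. Averaging and using Jensen's inequality,

$$\Pr(\text{success},\ \operatorname{cost}(U)\le B)\le\frac1{2J}+\sqrt{\frac{\sqrt b}{2J}}.$$

For large $b$, this forces $\mathbb E\operatorname{cost}(U)\ge B/2$, and (5) gives the lemma.

*Step 4: A random flow for $n\ge2$.* We route through intermediate points, as in Clos (1953) and Valiant (1982). Put $q=J/16$. The *terminals* are the elements of $\{1,\dots,q\}^{n-1}$. The *track* of a terminal $u$ is the line $\{(i,u):1\le i\le2J\}$.

For $z\in\{q+1,\dots,J\}^{n-1}$, the *leg* $(u,i,z)$ goes along the track from $(1,u)$ to $(i,u)$. It then reaches $(i,z)$ by changing the remaining coordinates one at a time, in increasing order.

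A *route* from $u$ to $w$ has parameters $(i,j,z)$ with $1\le i\le J<j\le2J$. It follows the leg $(u,i,z)$, goes straight to $(j,z)$, and follows the leg $(w,j,z)$ backwards. Its *body* is the part from $(i,u)$ to $(j,w)$, which runs along $2n-1$ axis-parallel lines. Two routes are *compatible* if their bodies run along no common line.

Consider any family of routes with distinct starts and distinct ends. For any $u,w$, at least three quarters of the triples $(i,j,z)$ give a route compatible with this family. Indeed, the $k$th line of the outgoing leg after the track is determined by

$$(i,z_1,\dots,z_{k-1},u_{k+1},\dots,u_{n-1}).$$

At most $q^k$ existing starts have the required last coordinates. Each causes a conflict with probability at most $(15q)^{-k}$. The incoming leg is symmetric, and the middle line conflicts with probability at most $15^{-(n-1)}$. The total is at most $2/14+1/15<1/4$.

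On each track and in each direction, let *block* $t\ge0$ consist of the arcs between positions $tb+1$ and $(t+1)b+1$. *Stub* $t$ is the union of blocks $0,\dots,t-1$. A route consists of:

- outgoing stub $\lfloor(i-1)/b\rfloor$ at $u$ and incoming stub $\lfloor(j-1)/b\rfloor$ at $w$;
- its body;
- the remaining arcs, called its *joints*, which lie in the two blocks with those same indices.

A *configuration* consists of a terminal $e$, an outgoing stub at $e$ with index in $\{0,\dots,b-1\}$, and $q^{n-1}-1$ pairwise compatible routes. The starts of these routes are all terminals except $e$. Their ends are all terminals except $(1,\dots,1)$. Configurations exist by the counting argument above. The routes are arc-disjoint, and together with the stub they form a flow whose sink is the end of the stub.

Choose a configuration uniformly, and mark one of its routes $R$ uniformly. Each test meets at most $4n$ routes, so (5) gives

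$$\mathbb E\operatorname{cost}(R)\le\frac{4nT\Delta^2}{dp\,(q^{n-1}-1)}.\tag{7}$$

*Step 5: Success requires a large cost on the marked route.* Condition on the unmarked routes, and let $Z$ be their arc set. There are two unused starts $e_0,e_1$ and one unused end $w$. The remaining data are:

- the index $\chi\in\{0,1\}$ for which $R$ starts at $e_\chi$;
- the stub indices $t_0,t_1$ at $e_0,e_1$, and the stub index $t'$ at $w$;
- the positions of $i,j$ within their blocks, and $z$.

These data are uniform on at least three quarters of their product space. Their law is therefore at most $4/3$ times the law under which they are independent and uniform. We work under this product law. Success implies the event $W$ that the output lies on the track of $e_{1-\chi}$. Put $\delta=10^{-4}$.

(a) *The joints rarely have cost above $2\delta$.* Call block $t$ *flagged* if its cost exceeds $\delta$ while stub $t$ has cost at most $B$. A test meets at most two blocks of a directed track, and the stub of the last flagged block contains all earlier flagged blocks. Each transcript therefore flags at most $1+2B/\delta$ blocks per directed track.

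If $\operatorname{cost}(R)\le B$ and the joints cost more than $2\delta$, then outgoing block $t_\chi$ at $e_\chi$ or incoming block $t'$ at $w$ is flagged. When the arc set consists only of $Z$ and the stub at $e_{1-\chi}$, the transcript is independent of $(t_\chi,t')$. The probability of such a flag is then at most $\alpha=2(1+2B/\delta)/b$. Apply (6) with $\gamma=1$ for each value of the data and average:

$$\Pr\big(\operatorname{cost}(R)\le B,\ \operatorname{cost}(\text{joints})>2\delta\big)\le\alpha+\sqrt{\alpha\sqrt b}.$$

(b) *Remove the joints.* Let $U_0$ be the union of $Z$ and the three stubs, and let $U_1=U_0\cup\text{body}$. For fixed data, (6) with $\gamma=1$ and budget $2\delta$ bounds the probability of

$$W\cap\{\operatorname{cost}(\text{body})\le B\}\cap\{\operatorname{cost}(\text{joints})\le2\delta\}$$

by $\mathbb P_{U_1}(W,\ \operatorname{cost}(\text{body})\le B)+\sqrt{e^{4\delta}-1}$.

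(c) *Remove the body.* Fix $\chi,t_0,t_1,t'$. A lattice point lies on the body only if its first coordinate is $i$ or $j$, or its other coordinates equal $z$. Since $i\le J<j$, this has probability at most $1/b+1/(15q)\le2/b$. By (6) with $\gamma=2/b$, the average of the last probability in (b) is at most $\mathbb P_{U_0}(W)+\sqrt{2/\sqrt b}$. The set $U_0$ does not depend on $\chi$, so $\mathbb P_{U_0}(W)$ averages to at most $1/2$.

Combining (a)–(c) and returning to the original law,

$$\Pr(\text{success},\ \operatorname{cost}(R)\le B)\le\frac43\left(\frac12+\sqrt{e^{4\delta}-1}+\alpha+\sqrt{\alpha\sqrt b}+\sqrt{2/\sqrt b}\right).$$

Since $\alpha=O(b^{-1}\log b)$, the right side is below $0.8$ for large $b$. Hence $\mathbb E\operatorname{cost}(R)\ge B/10$, and (7) proves the lemma. ∎

### C.2 From Flows to Vector Fields

Encoding paths by vector fields is due to Hirsch et al. (1989). The version below uses Hopf's extension theorem: for $n\ge2$, a continuous map of degree zero from the boundary of an $n$-ball to an $(n-1)$-sphere extends continuously over the ball (Guillemin and Pollack, 1974, Chapter 3).

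Give each $u\in\Lambda$ the *cell* $u+[0,1]^n$, except that $\mathbf1$ receives $[-1,2]^n$. Let $G^0(\xi)$ be the coordinatewise projection of $-\xi$ onto $[-1,1]^n$. It equals $-\mathbf1$ on $[1,\infty)^n$.

**Lemma 6.** *There is an integer $\nu=\nu(n)$ and, for every arc set $U$, a $\nu$-Lipschitz map $G_U:\mathbb R^n\to[-1,1]^n$ such that:*

*(i) on the cell of $u$, it depends only on the arcs of $U$ incident to $u$;*

*(ii) outside the cells, it equals $G^0$;*

*(iii) if $U$ is a flow, then $\|G_U\|=1$ outside the interior of the sink's cell.*

**Proof.** Let $n\ge2$ and $\Sigma=\partial[-1,1]^n$. The net flow across the facet between two neighboring cells is $-1$, $0$, or $1$. If it is zero, keep the constant value $-\mathbf1$ on that facet. Otherwise use a fixed Lipschitz map from the facet to $\Sigma$ that equals $-\mathbf1$ on the facet's boundary and contributes degree $(-1)^n$ to the cell being entered. It contributes the opposite degree to the cell being left. Keep $G^0$ on all other cell boundaries and outside the cells.

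The map $G^0$ has degree $(-1)^n$ on the boundary of the cell of $\mathbf1$. The boundary degree of each cell is therefore $(-1)^n$ times its excess. If the excess is zero, Hopf's theorem gives an extension into $\Sigma$. It can be made Lipschitz by uniform Lipschitz approximation that preserves the boundary values, followed by normalization. If the excess is nonzero, take any Lipschitz extension into $[-1,1]^n$.

Up to translation, the number of boundary patterns depends only on $n$. Fixing one extension per pattern gives a common Lipschitz constant and proves (i)–(iii).

For $n=1$, assign $+1$ to a shared endpoint with nonzero net flow, keep $G^0$ at the other endpoints, and interpolate linearly in each cell. ∎

### C.3 The Hard Games

The single-agent component combines slow exits, as in Azar et al. (2013), with a tree of choices, as in Jaksch et al. (2010).

**Proof of Proposition 2.** Set

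$$p=\frac1{4H},\qquad\Delta=\frac{200\cdot1152\,(4n+1)^2\,\varepsilon}{H^2}.$$

Choose the largest multiple $b$ of $4$ for which $J=b^2$ satisfies $60\nu J\Delta\le L$. With suitable constants in the hypotheses, we have $\Delta\le p$, $\varepsilon\le1/(240H)$, and $J\ge c_nN$, and $b$ is large enough for Lemma 5. Write $\xi=30Jm$, and let $U$ be a flow.

*Step 1: The tests.* For each $v\in\nu^{-1}\mathbb Z^n\cap[-30J,30J]^n$, choose a cell containing $v$, and let $E(v)$ be the set of all arcs incident to that cell's lattice point. If there is no such cell, put $E(v)=\emptyset$.

For every $E\subseteq E(v)$, create a test $(v,E)$ with arc set $E$. Its *label* in $\{-1,1\}^n$ is the sign vector of $G_{E(v)\setminus E}(v)$, with zero counted as positive. Its *weight* at $m$ is

$$\psi_{v,E}(m)=\frac{1+|E|}{4n+1}\big(1-\nu\|\xi-v\|\big)_+.$$

The live tests at $v$ correspond to the subsets of $E^*(v)=E(v)\setminus U$. By Lemma 6, the test $(v,E^*(v))$ has label $\operatorname{sign}G_U(v)$.

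The *type* of a test records its label, the parity vector of $\nu v$, and the set $E$ translated to the origin. There are at most $2^{6n}$ types. At any $m$, at most one test of each type has positive weight.

*Step 2: The game.* All actions are feasible. Take $\lfloor|X|/2^{6n+2}\rfloor$ *leaves* of each of the $2^{6n}$ types. Arrange them at a common depth $k\le H+1$ in a tree with at most $|A|$ children per node, using as few nodes as possible. Add a state $x^+$. This uses at most four times as many states as leaves, and hence at most $|X|$.

The payoff is one at $x^+$ and zero elsewhere. Transitions are as follows.

- From $x^+$, the agent moves to the root with probability $p$ and otherwise stays.
- At an internal node, the action selects a child, and every child can be selected.
- At a leaf $\ell$, action $a$ leads to $x^+$ with probability $p_{\ell,a}(m)$, and otherwise the agent stays.
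- Any unused state leads directly to $x^+$.

Each type has $d\ge2^{-6n-3}|X||A|$ leaf-action pairs. Identify them with the coins of every test of that type, and set

$$p_{\ell,a}(m)=p+\Delta\sum\psi_{v,E}(m),$$

where the sum is over the live tests of $\ell$'s type whose special coin is $(\ell,a)$. Finally, let $M(s)=\sum_\ell s(\ell)y_\ell$, where $y_\ell$ is the label of $\ell$'s type.

The transition law is $60\nu J\Delta$-Lipschitz, so Assumption 1 holds. Under every policy, $x^+$ is reached from every state in expected time at most $6H$. Invariant distributions are therefore unique.

One observation can be simulated with at most one flip. At $(\ell,a,m)$, find the test of $\ell$'s type with positive weight, if there is one. With probability equal to that weight, flip its coin $(\ell,a)$. Otherwise use a private coin with heads probability $p$.

It remains to show that every $\varepsilon$-equilibrium $(\sigma,s)$ has $\xi=30JM(s)$ in the interior of the sink's cell. Suppose it does not, and put $m=M(s)$.

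*Step 3: The best leaves share a direction.* By Lemma 6, some coordinate of $G_U(\xi)$, say the $i$th, equals $\varsigma\in\{-1,1\}$. If $\xi$ lies in a cell, then $|\xi_i|\le2J+1$. Otherwise $\varsigma\xi_i<0$. In both cases,

$$\varsigma m_i\le1/10.\tag{8}$$

Call a leaf *wrong* if $y_{\ell,i}\ne\varsigma$, and let $p^*=\max_{\ell,a}p_{\ell,a}(m)$. Some grid point is within $1/(2\nu)$ of $\xi$, so $p^*-p\ge\Delta/(2(4n+1))$.

If $\|\xi-v\|<1/\nu$, the $i$th coordinate of $G_U(v)$ has sign $\varsigma$. A live test contributing to a wrong leaf therefore has $E\subsetneq E^*(v)$. Its weight is at most $4n/(4n+1)$ times that of $(v,E^*(v))$. Consequently, at every wrong leaf and for every action,

$$p^*-p_{\ell,a}(m)\ge\frac{p^*-p}{4n+1}\ge\frac\Delta{2(4n+1)^2}.\tag{9}$$

*Step 4: Optimality makes wrong leaves rare.* Let $w_\ell$ be the probability that $\sigma$ leads from the root to $\ell$. Let $\bar p_\ell\in[p,2p]$ be its exit probability there. With $\phi(z)=\beta z/(1-\beta+\beta z)$, the policy-evaluation equations give

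$$V_\sigma(x^+,m)=\Big(1-\beta+\beta p-\beta^{k+1}p\sum_\ell w_\ell\phi(\bar p_\ell)\Big)^{-1}.$$

The expression in parentheses is positive and at most $2/H$. Also $\beta^{k+1}\ge1/16$, and $\phi'\ge2H/9$ on $[p,2p]$. Comparing with a policy that selects an exit probability of $p^*$ gives

$$\varepsilon\ge V(x^+,m)-V_\sigma(x^+,m)\ge\frac{H^2}{1152}\sum_\ell w_\ell(p^*-\bar p_\ell).$$

By (9) and the choice of $\Delta$, the sum of $w_\ell$ over wrong leaves is at most $1/100$.

*Step 5: Consistency gives a contradiction.* Let $\bar s$ be the invariant distribution of the transition matrix $P_\sigma$ induced by $\sigma$ at $m$. A cycle through $x^+$, the tree, and a leaf has expected length at most $10H$. The expected stay at any leaf lies in $[2H,4H]$. Hence

$$\varsigma M_i(\bar s)\ge\frac{0.99\cdot2H-0.01\cdot4H}{10H}>0.19.$$

Write $M_i(s)=s\cdot\varphi$, where $\|\varphi\|\le1$. Let $F(x)$ be the expected sum of $\varphi-\bar s\cdot\varphi$ before first reaching $x^+$ from $x$, with $F(x^+)=0$. Then $\|F\|\le12H$ and

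$$F-P_\sigma F=\varphi-\bar s\cdot\varphi.$$

This equation also holds at $x^+$, because the expected sum over a return cycle is zero. Therefore

$$|M_i(s)-M_i(\bar s)|=|(s-sP_\sigma)\cdot F|\le12H\varepsilon\le0.05.$$

It follows that $\varsigma m_i>0.14$, contradicting (8).

An algorithm that learns an $\varepsilon$-equilibrium from $T$ observations thus finds the sink with at most $T$ flips. Lemma 5 gives

$$T\ge c_n\frac{dp}{\Delta^2}J^{n-1}\log J\ge c_n'\frac{|X||A|H^3}{\varepsilon^2}N^{n-1}\log N.\qquad∎$$
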